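\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,mathrsfs,booktabs,enumitem}
\usepackage[margin=1.12in]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cO}{\mathcal O}
\newcommand{\sE}{\mathscr E}
\newcommand{\sG}{\mathscr G}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sT}{\mathscr T}
\newcommand{\sU}{\mathscr U}
\newcommand{\sV}{\mathscr V}
\newcommand{\sW}{\mathscr W}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NP}{\mathrm N}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wed}[1]{{\textstyle\bigwedge^{#1}}}
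\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title[A sharp Reider-type bound for syzygies of covers]{A sharp Reider-type bound for syzygies of\\ covers of anticanonical rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Song proved that $K_X+\pi^*A$ has Property $\NP_p$ on a nonruled cyclic cover $\pi\colon X\to S$ of an anticanonical rational surface if $A$ has degree at least $p+3$ on every curve. We lower this degree to $(p+3)/2$, which is optimal, when $p\ge32$ and $A\cdot(-K_S)\ge2p+6$. With $2p+10$ in place of $2p+6$, the same bound holds for all smooth Galois covers, all simply branched covers, and all covers branched along a normal crossing curve, in every Kodaira dimension. For an arbitrary finite cover it holds up to an additive constant depending only on the cover.
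\end{abstract}
\maketitle

\begingroup\small\tableofcontents\endgroup

\section{Introduction}
\subsection{Main results}
By Reider's theorem \cite{Reider}, an adjoint divisor $K_X+P$ on a smooth projective surface is very ample if $P$ is ample, $P^2\ge10$, and $P$ has degree at least three on every curve. One would like to know how large the degrees must be for Property $\NP_p$ to hold. This property says that the embedding is projectively normal and that the resolution of its coordinate ring is linear for $p$ steps.

Mukai predicted $\NP_p$ when $P$ is at least $p+4$ times an ample divisor. Ein--Lazarsfeld \cite{EL} obtained it for $p+3$ times a very ample divisor, and Bangere--Lacini \cite{BL} treat ample basepoint-free divisors. Caucci--Park \cite{CP} have just shown that the prediction fails in general. Numerical criteria that do not require $P$ to be divisible are known for special surfaces, such as anticanonical rational surfaces \cite{GP} and surfaces with numerically trivial canonical class \cite{AKL}.

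A smooth rational surface $S$ is \emph{anticanonical} if $-K_S$ is effective. Continuing \cite{RS}, Song \cite[Theorem 1.2]{Song} considered a smooth nonruled cover $\pi\colon X\to S$ obtained by extracting a root of a section of a line bundle. He proved that $K_X+\pi^*A$ satisfies $\NP_p$ if $A\cdot C\ge p+3$ for every curve $C\subset S$. We show that half of this degree suffices when the anticanonical degree of $A$ is large enough, and that the cover need not be cyclic.

By a \emph{cover} we mean a finite surjective morphism of smooth connected projective surfaces. A component of the branch curve is \emph{simple} if its general point has $\deg\pi-1$ preimages. We call $\pi$ \emph{admissible} if one of the following holds:
\begin{enumerate}
\item[(a)] the analytic germ of $\pi$ is Galois at every point of $X$ lying over a nonsimple component of the branch curve;
\item[(b)] $\omega_X$ is the pullback of a line bundle on $S$.
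\end{enumerate}
Condition (a) holds for every Galois cover and every simply branched cover, whatever the singularities of the branch curve. It also holds if the branch curve has normal crossings, since the local monodromy is then abelian.

\begin{theorem}\label{thm:main}
Let $\pi\colon X\to S$ be a cover of an anticanonical rational surface. Let $p\ge32$, or $p\ge2$ if $\rho(S)\le2$. Let $A$ be a divisor on $S$ such that
\begin{equation}\label{eq:hyp}
A\cdot C\ge\frac{p+3}{2}\quad\text{for every curve }C\subset S,\qquad A\cdot(-K_S)\ge2p+10.
\end{equation}
\begin{enumerate}
\item If $\pi$ is admissible, then $K_X+\pi^*A$ satisfies $\NP_p$.
\item For arbitrary $\pi$, there is an integer $c\ge0$, independent of $A$ and $p$, such that $K_X+\pi^*A$ satisfies $\NP_{p-c}$ whenever $p\ge c$.
\end{enumerate}
If the general fiber of every ruling of $S$ has connected preimage in $X$, then $2p+10$ may be replaced by $2p+6$.
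\end{theorem}

It suffices to test the first inequality on curves with $C^2\le1$ \cite[Lemma 2.2]{Song}. The covers in \cite{Song} are admissible. They also satisfy the connectedness condition, because they are nonruled and totally ramified along the branch curve.

The second inequality is often automatic. If $A$ has degree at least $m$ on every curve, then $A\cdot(-K_S)$ is at least $m$ times the number of components of any anticanonical divisor. If $\rho(S)\ge3$, it is also at least $mK_S^2$, since $A+mK_S$ is nef by the cone theorem. In particular, Song's hypothesis implies $A\cdot(-K_S)\ge2p+6$ unless $K_S^2\le1$ and every anticanonical divisor is integral. We also obtain a bound of Mukai type with half the usual slope.

\begin{corollary}
Let $\pi\colon X\to S$ be an admissible cover, where $\rho(S)\ge3$ and $S$ is either toric or rational with $K_S^2\ge5$. For every ample divisor $P$ on $S$ and every $k\ge18$, the divisor $K_X+k\pi^*P$ satisfies $\NP_{2k-3}$.\qed
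\end{corollary}

The number $(p+3)/2$ cannot be lowered, as the next statement shows.

\begin{corollary}\label{cor:sharp}
Let $\pi\colon X\to\FF_e$ be a nonruled double cover. Let $f$ be a fiber and $\sigma_0$ a minimal section, and suppose that $A\cdot\sigma_0\ge A\cdot f\ge3$. Then $K_X+\pi^*A$ satisfies $\NP_p$ if and only if $p\le2A\cdot f-3$.
\end{corollary}

Theorem \ref{thm:main} falls short of the best conceivable statement in three ways. We do not know whether $c=0$ for every cover. The threshold $32$ comes from our estimates and is probably far too large. Finally, some condition on $A\cdot(-K_S)$ is necessary, but the necessary condition for $X=S$ in \cite[Theorem 1.3]{GP} has leading term $p$ rather than $2p$. Thus our theorem does not contain Song's when $p<32$ and $\rho(S)\ge3$, or when $A\cdot(-K_S)<2p+6$.

\subsection{Notation and outline of the proof}
By the \emph{covering setup} we mean data $\pi,A,p$ as in Theorem \ref{thm:main}, with either form of the anticanonical inequality, and with $\pi$ not necessarily admissible. Fix $F\in|-K_S|$ and put
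\[
r=\deg\pi,\qquad m=\frac{p+3}2,\qquad H=\frac Am,\qquad G=K_S+A,\qquad L=K_X+\pi^*A.
\]
Then
\begin{equation}\label{eq:H}
H\cdot C\ge1\quad\text{for every curve }C,\qquad H\cdot F\ge4.
\end{equation}
Let $\sV=\pi_*\omega_{X/S}$ and $\sE=\pi_*L=\sV(G)$. We shall see that $\sE$ is globally generated, and we write $M$ for its kernel bundle. The \emph{relative syzygy bundles} of $\pi$ are
\[
\sW_k=\pi_*\bigl(\wed k\sK\otimes\omega_{X/S}\bigr),\qquad\sK=\ker\bigl(\pi^*\sV\to\omega_{X/S}\bigr).
\]

The reduction in \cite[Theorem 3.2]{Song} requires a vanishing with twist $G$, and this needs degree about $p$ on curves. We cancel the term with twist $G$ against a Koszul complex. What remains is a group $H^2$, which vanishes for slope reasons, and groups $H^1$ with twist at least $2G$. This is the source of the factor two.

To use the twist $2G$ without loss, we construct a ruling adapted to $A$ (Section \ref{sec:positivity}). The reduction is carried out in Section \ref{sec:homological}. In Section \ref{sec:tensor} we show that each tensor factor $M$ costs one copy of the $\QQ$-divisor $H$. In Section \ref{sec:branch} we filter $\sW_k$ by pole order along the branch curve; this takes the place of the character decomposition of a cyclic cover. Section \ref{sec:completion} finishes the proofs.
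\begin{center}\small
\begin{tabular}{@{}ll@{}}
\toprule
Contribution & Treated in\\
\midrule
$H^2(S,\wed nM)$, and weights at least three & Lemma \ref{lem:slope}\\
Sections of $\sW_k$ with pole order less than one & Proposition \ref{prop:tensor}\\
Poles of order at least one & Lemma \ref{lem:leading}\\
\bottomrule
\end{tabular}
\end{center}

The filtrations of kernel bundles by a cover and by a fibration appear in \cite[Sections 6 and 9]{Song}. The cancellation combines the geometric method of \cite[Chapter 5]{Weyman} with relative syzygies in the sense of Casnati--Ekedahl \cite{CE}. Fiber products of a cover are used to study syzygies in \cite{BL}, but no result of that paper is needed here.

\smallskip\noindent\textbf{Conventions.}
The ground field is $\mathbb C$. A \emph{ruling} is a morphism to $\PP^1$ with general fiber $\PP^1$. For a globally generated bundle $\sU$, we write $M_{\sU}$ for the kernel of its evaluation map. For an irreducible curve $\Gamma$, we write $\mu^-(\sU|_\Gamma)$ for the least slope of a quotient bundle of the pullback of $\sU$ to the normalization. This number is additive in tensor products, is multiplied by the degree under finite pullback, and does not decrease under generically surjective maps. We use the following results.
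\begin{itemize}[leftmargin=2em]
\item (Harbourne \cite[Theorem III.1]{Harbourne}.) A nef divisor $D$ on $S$ with $D\cdot F\ge2$ is basepoint-free.
\item (Miyaoka--Sakai \cite[Theorem 5.1]{Sakai}.) If $y$ is a nef and big $\QQ$-divisor on a smooth projective surface $Y$, then $H^i(Y,K_Y+\ceil y)=0$ for $i>0$. No normal crossing hypothesis is needed.
\item (Butler \cite[Corollary 1.3]{Butler}.) If $\sU$ is a bundle on a smooth curve of genus $g$ and $\mu^-(\sU)\ge\mu>2g$, then $\mu^-(M_{\sU})\ge-\mu/(\mu-g)>-2$.
\end{itemize}

\section{Positivity, rulings, and anticanonical curves}\label{sec:positivity}

We have $h^1(\cO_F)=1$, while $h^1(\cO_Z)=0$ for $0<Z<F$; see \cite[Lemma 2.5]{Song}. Hence a component of $F$ other than $F$ itself is smooth and rational, and two distinct components have intersection number at most two. By adjunction, an irreducible curve $\Gamma\not\subset F$ has $\Gamma^2\ge-2$. If moreover $\Gamma^2<0$, then $\Gamma\simeq\PP^1$ and $F\cdot\Gamma\le1$.

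\begin{proposition}\label{prop:ruling}
Suppose that $\rho(S)\ge3$ and that the $\QQ$-divisor $H$ satisfies \eqref{eq:H}. Then $H-F$ is nef, $H$ is ample, and $H^2\ge4$. There are a ruling $\phi\colon S\to\PP^1$ with fiber $f$, and a big basepoint-free divisor $N$ with $N\cdot f=1$, such that:
\begin{enumerate}
\item $H-f$ is pseudoeffective and $2H-f$ is nef;
\item if $\Gamma$ is irreducible and $H\cdot\Gamma<f\cdot\Gamma$, then $\Gamma\simeq\PP^1$ and $9H-\Gamma$ is nef;
\item $H+4f-N$ is nef, and $N\cdot F\le H\cdot F+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the ruling.} Run the minimal model program with scaling of $H$ until the Picard number is two:
\[
S=S_0\to S_1\to\cdots\to S_n=\FF_e.
\]
Explicitly, let $H_i$ be the image of $H$ on $S_i$, and let $t_{i+1}$ be the largest number with $H_i+t_{i+1}K_{S_i}$ nef. When $\rho(S_i)\ge3$, the $K$-negative extremal rays are spanned by $(-1)$-curves. This first shows that $H-F$ is nef. So $H^2\ge H\cdot F\ge4$, and $H$ and all $H_i$ are ample. It then gives a $(-1)$-curve of $H_i$-degree $t_{i+1}$, which we contract. We have $1\le t_1\le\dots\le t_n=:\tau$.

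Let $E_j$ be the total transforms of the exceptional curves, and let $F_i=F+E_1+\dots+E_i$ be the pullback of $-K_{S_i}$. Let $\sigma_0$ and $f$ be the pullbacks of a minimal section and a fiber of $\FF_e$, and put $\xi=\sigma_0+\max\{e,1\}f$. With $t_0=0$ and $a_i=t_{i+1}-t_i$,
\begin{equation}\label{eq:decomp}
H=\tau F_n+Q-\sum_jt_jE_j=\sum_{i<n}a_iF_i+Q,\qquad Q=\alpha\xi+\kappa f.
\end{equation}
Here $Q$ is the pullback of the nef class $H_n+\tau K_{S_n}$. Hence $\alpha,\kappa\ge0$, after exchanging the two rulings if necessary when $e=0$. Note that $a_0\ge1$, $F_i\cdot f=2$ and $F_i^2=F_i\cdot F$.

For the rest of the proof, $\Gamma$ is an irreducible curve, $x=H\cdot\Gamma$, and $d=f\cdot\Gamma$.

\step{Step 2: proof of \textup{(i)}.} If $d\le1$, then $x\ge d$. Assume that $d\ge2$. Then $\sigma_0\cdot\Gamma\ge0$, so $4Q\cdot\Gamma\ge(Q\cdot F)d\ge0$. By the Hodge index theorem, the Gram determinant of $F_i,f,\Gamma$ is nonnegative. This reads
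\begin{equation}\label{eq:gram}
4F_i\cdot\Gamma\ge(F_i\cdot F)d+\frac{4\Gamma^2}{d}.
\end{equation}
If $\Gamma^2\ge0$, summing with the coefficients of \eqref{eq:decomp} gives $4x\ge(H\cdot F)d\ge4d$. Therefore $H-f$ is pseudoeffective.

If $d=2$, then $2x\ge d$. Suppose that $d\ge3$. Then $\Gamma\not\subset F$, so $\Gamma^2\ge-2$ and $F_i\cdot\Gamma\ge0$. We claim that $8F_i\cdot\Gamma\ge(F_i\cdot F)d$. This is clear if $F_i\cdot F\le0$, and follows from \eqref{eq:gram} if $(F_i\cdot F)d^2\ge16$. In the remaining case $d=3$ and $F_i\cdot F=1$, and \eqref{eq:gram} shows that the integer $F_i\cdot\Gamma$ is positive. Summing gives $2x\ge d$.

\step{Step 3: proof of \textup{(ii)}.} If $d\ge9$, the last term of \eqref{eq:gram} exceeds $-1$. By integrality it can be dropped, and again $x\ge d$. Thus $x<d$ forces $x<8$ and $\Gamma^2<0$. It also forces $\Gamma\ne F$, since $f\cdot F=2$. Hence $\Gamma\simeq\PP^1$.

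Let $\Gamma'\ne\Gamma$ be irreducible, and put $x'=H\cdot\Gamma'\ge1$. If both curves lie in $F$, then $\Gamma\cdot\Gamma'\le2$. If only $\Gamma$ does, then $\Gamma\cdot\Gamma'\le F\cdot\Gamma'\le x'$. If only $\Gamma'$ does, then $\Gamma\cdot\Gamma'\le F\cdot\Gamma\le1$. If neither does, the Cauchy--Schwarz inequality on $H^\perp$ gives
\[
\Gamma\cdot\Gamma'\le\frac{xx'}{H^2}+\sqrt{\Bigl(2+\frac{x^2}{H^2}\Bigr)\Bigl(2+\frac{x'^2}{H^2}\Bigr)}\le\Bigl(2+\sqrt{18\cdot\tfrac94}\Bigr)x'<9x'.
\]

\step{Step 4: proof of \textup{(iii)} when $e\le2$.} Take $N=\xi$. Then $F_n\sim2N+\epsilon f$ and $N\cdot F=4-\epsilon$, where $\epsilon=1$ if $e=1$ and $\epsilon=0$ otherwise. We must show that $N\cdot\Gamma\le x+4d$. Since $N$ is nef, it has degree at most one on vertical curves and at most four on components of $F$. So assume that $\Gamma$ is horizontal and not in $F$.

Put $\beta=2\tau+\alpha\ge2$, so that $H=\beta N+(\epsilon\tau+\kappa)f-\sum t_jE_j$. The inequality $H\cdot F>0$ gives $\sum t_j\le4\beta+2\kappa$. Each $E_j$ is part of a fiber, so $E_j\cdot\Gamma\le d$. Also $\kappa d\le x$ by \eqref{eq:decomp}. Hence
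\[
\beta\,N\cdot\Gamma\le x-\kappa d+(4\beta+2\kappa)d\le2x+4\beta d\le\beta(x+4d).
\]

\step{Step 5: proof of \textup{(iii)} when $e\ge3$.} Let $\sigma$ be the strict transform of the minimal section, with $\sigma^2=-\ell$. Every $F_i$ is negative on $\sigma$, so $\sigma\subset F$. By \eqref{eq:decomp}, $1\le H\cdot\sigma\le2-\ell+\kappa$.

Contracting the fiber components disjoint from $\sigma$ gives a morphism $S\to\FF_\ell$. It shows that $N_0=\sigma+\ell f$ is big and basepoint-free. The class
\[
H+f-N_0=\Bigl(\sum a_iF_i-\sigma\Bigr)+\alpha\xi+(\kappa+1-\ell)f
\]
is the sum of a nef class and an effective divisor supported on $F$ and on fibers. It is nonnegative on vertical curves and on $\sigma$. If it is nef, take $N=N_0$; intersecting with $F$ gives $N\cdot F\le H\cdot F+2$.

Otherwise $F$ contains a second section $\sigma'$, with $\sigma'^2<0$. Its image in $\FF_\ell$ has square at least $\ell$, so more than $\ell$ of the blown-up points lie on it or on its strict transforms. Hence $S$ dominates the blow-up of a subscheme $Z$ of this image, of length $\ell-1$ and disjoint from the negative section.

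Identify the complement of the negative section with the total space of $\cO_{\PP^1}(\ell)$, with fiber coordinate $z$. Then $Z$ is defined by $z-q$ and $u$, for binary forms $q$ and $u$ of degrees $\ell$ and $\ell-1$. The sections of $N_0$ given by $z-q$ and by the products of $u$ with linear forms cut out exactly $Z$. So $N=N_0-E_Z$ is basepoint-free, where $E_Z$ is the inverse image of $Z$. We have $N^2=1$ and $N\cdot F=3$. The inequality $N\cdot\Gamma\le x+4d$ follows as in Step 4 for vertical curves and components of $F$. For all other curves, $N\cdot\Gamma\le N_0\cdot\Gamma\le x+d$.
\end{proof}

If $S=\FF_e$, we take the given ruling and $N=\sigma_0+(e+1)f$. Then $H-N$, $H-f$ and $2H-F$ are nef, and $N^2\ge2$. If $S=\PP^2$, then $\deg H\ge4/3$, and $\deg A\ge4$ in the covering setup. In every case $3H-F$ and $G$ are ample. Moreover $A^2\ge10$ and $A\cdot C\ge3$ for every curve, so $L$ is very ample by Reider's theorem.

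\begin{lemma}\label{lem:cotangent}
For every irreducible curve $\Gamma\subset S$, one has $\mu^-(\Omega_S|_\Gamma)\ge-2H\cdot\Gamma$.
\end{lemma}

\begin{proof}
On $\PP^2$, the bundle $\Omega(2)$ is globally generated. Otherwise put $\sigma^*=\sigma_0+\frac e2f$, a class of square zero. We claim that $H-\sigma^*$ is pseudoeffective. This is clear on $\FF_e$. If $\rho(S)\ge3$, then $F_n\equiv2\sigma^*+2f$, so
\[
H\cdot F_i\ge4=2\sigma^*\cdot F_i,\qquad H\cdot Q\ge\tau F_n\cdot Q\ge2\sigma^*\cdot Q.
\]
By \eqref{eq:decomp}, $(H-\sigma^*)^2\ge0$. Since $(H-\sigma^*)\cdot f>0$, the claim follows.

If $\Gamma$ is smooth with $\Gamma^2\le0$, the lemma follows from the conormal sequence. Otherwise $\Gamma$ is horizontal, and either $\Gamma$ is nef or $\Gamma=F$. In both cases $f$ and $\sigma^*$ have degree at most $H\cdot\Gamma$ on $\Gamma$. The pullback of $\Omega_{\FF_e}$ is an extension of $\cO(-2\sigma^*)$ by $\cO(-2f)$, and it agrees with $\Omega_S$ at the generic point of $\Gamma$. This gives the bound.
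\end{proof}

\section{Homological reductions}\label{sec:homological}

From now on we work in the covering setup. Vanishing on $X$ gives
\begin{equation}\label{eq:KV}
H^i(S,\sE(-Z))=0\qquad(i>0)\qquad\text{whenever $A-Z$ is nef and big.}
\end{equation}
This applies if $m'H-Z$ is nef for some $m'<m$. Recall that $m>2$, and that $m>17$ when $\rho(S)\ge3$. In the latter case $9H-N$ and $17H-N-4f$ are nef by Proposition \ref{prop:ruling}.

\begin{lemma}\label{lem:kernel}
The bundle $\sE$ is globally generated, and its kernel bundle $M$ has the following properties.
\begin{enumerate}
\item If $S=\PP^2$, then $M(1)$ is $0$-regular.
\item If $S\ne\PP^2$, then $M$ has a subsheaf $M'$ with $M/M'$ supported in finitely many fibers. The sheaf $M'$ is filtered by line bundles $\cO(-Z)$, where either $Z=f$ or $H-Z$ is nef.
\item $\mu^-(M|_\Gamma)\ge-H\cdot\Gamma$ for every irreducible curve $\Gamma$.
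\end{enumerate}
\end{lemma}

\begin{proof}
On $\PP^2$, \eqref{eq:KV} shows that $\sE$ is $0$-regular. Hence so is $M(1)$, and all assertions follow. Assume that $S\ne\PP^2$.

Let $\Gamma$ be a component of a fiber. Then $2H-\Gamma$ is nef, because $\Gamma$ meets another vertical curve at most once and a horizontal curve no more often than $f$ does. Let $Z$ be an adjacent component, or $Z=N$ if the fiber is irreducible. Then \eqref{eq:KV} applies to $\Gamma$, $Z$ and $Z+\Gamma$. It gives $H^1(\Gamma,\sE|_\Gamma(-1))=0$ and the surjectivity of $H^0(\sE)\to H^0(\sE|_\Gamma)$. Thus $\sE$ is globally generated.

Since $H^1(\sE(-f))=0$, the bundle $\phi_*\sE$ is globally generated too. Factoring the evaluation map through $\phi^*\phi_*\sE$ gives
\[
0\to\cO(-f)^{\oplus\deg\phi_*\sE}\to M\to M_\phi\to0,\qquad M_\phi=\ker(\phi^*\phi_*\sE\to\sE).
\]
The kernel of $\phi^*\phi_*\cO(N)\to\cO(N)$ is $\cO(-N+N^2f)$, as one sees from Chern classes. Multiplication of sections therefore gives a map
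\[
\phi^*\phi_*\bigl(\sE(-N)\bigr)\otimes\cO(-N+N^2f)\longrightarrow M_\phi.
\]
It is an isomorphism on a general fiber, since on $\PP^1$ the map $H^0(\cO(a-1))\otimes\cO(-1)\to M_{\cO(a)}$ is an isomorphism for $a\ge0$. Let $M'$ be the preimage in $M$ of its image.

The source is a sum of line bundles $\cO(-Z)$ with $Z=N-(N^2+\nu)f$, where $\nu$ runs over the degrees of the summands of $\phi_*(\sE(-N))$. If $\rho(S)\ge3$, then $H^1(\sE(-N-4f))=0$, so $\nu\ge3$. Then $H-Z$ is nef by Proposition \ref{prop:ruling}(iii). On $\FF_e$ we have $\nu\ge-1$, and $H-N$ is nef. This proves (ii).

If $\Gamma$ is horizontal with $H\cdot\Gamma\ge f\cdot\Gamma$, then (iii) follows from (ii). Every other irreducible curve is a $\PP^1$ with $H^1(\sE(-\Gamma))=0$, by the above and Proposition \ref{prop:ruling}(ii). On such a curve $M$ is an extension of $M_{\sE|_\Gamma}$ by a trivial bundle, so $\mu^-(M|_\Gamma)\ge-1$.
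\end{proof}

Let $\bar\delta\colon\bar Y\to S$ be the normalization of $S$ in a Galois closure of $\pi$. The $r$ maps $\bar Y\to X$ over $S$ define $\bar\delta^*\pi_*\cO_X\to\cO_{\bar Y}^{\oplus r}$. Its dual $\cO_{\bar Y}^{\oplus r}\to\bar\delta^*\sV$ is an isomorphism away from the branch curve, and it sends $r-1$ of the basis vectors into the pullback of $\sK$. Hence $\sV$ and $\sK$ have $\mu^-\ge0$ on every curve not lying over the branch curve.

\begin{lemma}\label{lem:slope}
For $1\le n\le p+2$ and every nef divisor $P$ on $X$,
\[
H^2\bigl(S,\wed nM\bigr)=0,\qquad H^0\bigl(X,\wed nM_L^\vee\otimes\cO_X(-\pi^*F-P)\bigr)=0.
\]
\end{lemma}

\begin{proof}
We find an ample basepoint-free system whose general member $\Sigma$ satisfies
\begin{equation}\label{eq:slope}
(p+2)\,\mu^-(M|_\Sigma)>-F\cdot\Sigma.
\end{equation}
Suppose that $S\ne\PP^2$. Take $\Sigma\in|A-Z|$, where $Z=f$ if the general fiber has connected preimage, and $Z=N$ otherwise. This class is ample.

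In the first case $F\cdot\Sigma\ge2p+4$. In the second case $A\cdot F\ge4m+4$. If $\rho(S)\ge3$, Proposition \ref{prop:ruling}(iii) gives
\[
F\cdot\Sigma\ge(4m+4)(1-1/m)-2>4m-3=2p+3.
\]
On $\FF_e$ the term $-2$ is absent. So $F\cdot\Sigma\ge2p+4$ in all cases, and $|\Sigma|$ is basepoint-free by Harbourne's theorem.

Next, $H^1(\sE(-\Sigma))=H^1(X,K_X+\pi^*Z)=0$. For $Z=N$ this is \eqref{eq:KV}. For $Z=f$, the map $\varphi=\phi\pi$ has connected fibers. Then $R^1\varphi_*\omega_X=\cO(-2)$, and $\varphi_*\omega_X\otimes\cO(2)$ is nef \cite{Fujita}, so the Leray spectral sequence gives the vanishing. Thus $M|_\Sigma$ is an extension of $M_{\sE|_\Sigma}$ by a trivial bundle.

We have $\sE|_\Sigma=\omega_\Sigma\otimes\sV(Z)|_\Sigma$ and $Z\cdot\Sigma\ge3$. Indeed, $\Sigma-8H$ is nef if $\rho(S)\ge3$, and $A-3N$ is nef on $\FF_e$. Butler's theorem now gives $\mu^-(M|_\Sigma)>-2$, which proves \eqref{eq:slope}.

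On $\PP^2$, let $a=\deg A$ and take $\Sigma$ of degree $a-1$. The same argument gives $\mu^-(M|_\Sigma)\ge-2(a-1)/a$, and \eqref{eq:slope} follows from $3a>2p+4$.

By \eqref{eq:slope}, every section of $\wed nM^\vee(-F)$ vanishes on the general $\Sigma$, and is therefore zero. Serre duality gives the first assertion. For the second, use the exact sequence
\begin{equation}\label{eq:ML}
0\to\pi^*M\to M_L\to\sK\otimes\pi^*\cO(G)\to0.
\end{equation}
It shows that the bundle in question has only negative slopes on each component of $\pi^{-1}(\Sigma)$.
\end{proof}

\begin{theorem}[Reduction to the relative syzygy bundles]\label{thm:reduction}
Let $0\le p'\le p$, and suppose that
\begin{equation}\label{eq:target}
H^1\bigl(S,M^{\otimes a}\otimes\sW_k((k+1)G)\bigr)=0\qquad(k\ge1,\ a\ge0,\ a+k\le p'+1).
\end{equation}
Then $L$ satisfies $\NP_{p'}$.
\end{theorem}

\begin{proof}
By the kernel-bundle criterion \cite[Section 1]{EL}, it suffices to show that
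\[
H^1\bigl(X,\wed{n-1}M_L\otimes L^q\bigr)=0\qquad(2\le n\le p'+2,\ q\ge1).
\]
Put $U=H^0(X,L)$, and consider the Koszul sequence
\[
0\to\wed nM_L\to\wed nU\otimes\cO_X\to\wed{n-1}M_L\otimes L\to0.
\]
If $q\ge2$, then $H^1(L^{q-1})=0$, so our group embeds in $H^2(\wed nM_L\otimes L^{q-1})$. This vanishes by Serre duality and Lemma \ref{lem:slope}, with $P=\pi^*G+(q-2)L$.

For $q=1$, consider the induced map
\[
\partial\colon\wed nU\otimes\cO_S\longrightarrow\pi_*\bigl(\wed{n-1}M_L\otimes L\bigr).
\]
Filter both sides by the number $a$ of factors in $M$, using $M\subset U\otimes\cO_S$ on the left and \eqref{eq:ML} on the right. The map $\partial$ preserves these filtrations and kills $\wed nM$. For $k=n-1-a\ge0$, the map on graded pieces is, up to sign, the tensor product of $\wed aM$ with
\[
\wed{k+1}\sE\longrightarrow\sW_k((k+1)G)\subset\wed k\sE\otimes\sE.
\]
The composite is comultiplication, which is split injective. For $k=0$ the first arrow is the identity of $\sE$.

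It follows that $\ker\partial=\wed nM$, and that $\operatorname{coker}\partial$ is filtered by direct summands of the bundles in \eqref{eq:target}. Hence $H^1(\operatorname{coker}\partial)=0$. Since $H^1(\cO_S)=0$, the group $H^1(\operatorname{im}\partial)$ embeds in $H^2(\wed nM)$, which is zero by Lemma \ref{lem:slope}.
\end{proof}

\section{Tensor powers of the kernel bundle}\label{sec:tensor}

The class $H$ is not integral, and $H-f$ need not be nef. We deal with both difficulties by working with round-ups and adding curves one at a time, as in the usual proofs of the Miyaoka--Sakai theorem.

\begin{lemma}\label{lem:add}
Let $\sU$ be a vector bundle on a smooth projective surface $Y$, and let $y_0\le y_1$ be $\QQ$-divisors. Suppose that $\mu^-(\sU|_T)+y_i\cdot T>0$ for $i=0,1$ and every component $T$ of $y_1-y_0$. Then
\[
H^1\bigl(Y,\sU(K_Y+\ceil{y_1})/\sU(K_Y+\ceil{y_0})\bigr)=0.
\]
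\end{lemma}

\begin{proof}
Put $y_s=y_0+s(y_1-y_0)$. The coefficient of $T$ in $\ceil{y_s}$ increases by one just after each $s\in[0,1)$ at which its coefficient in $y_s$ is an integer. At such a value, add the relevant curves one at a time. Let $D$ be the divisor reached just before $T$ is added. Then $D-y_s$ is effective and does not contain $T$, so $\mu^-(\sU(D)|_T)>0$. The corresponding graded piece is $\omega_T\otimes\sU(D)|_T$. Its $H^1$ is dual to $\operatorname{Hom}(\sU(D)|_T,\cO_T)=0$.
\end{proof}

\begin{proposition}\label{prop:tensor}
Let $\delta\colon Y\to S$ be a generically finite surjective morphism from a smooth projective surface. Let $b\ge0$, and let $\Lambda$ be a divisor on $S$ such that $\Lambda-bH-(3H-F)$ is nef. Then
\[
H^1\bigl(S,M^{\otimes b}\otimes\delta_*\omega_Y\otimes\cO(\Lambda)\bigr)=0.
\]
\end{proposition}

\begin{proof}
Suppose first that $S=\PP^2$. By Kawamata--Viehweg and Grauert--Riemenschneider vanishing, the case $b=0$ holds and $\delta_*\omega_Y(3)$ is $0$-regular. So $M^{\otimes b}\otimes\delta_*\omega_Y(b+3)$ is $0$-regular, by Lemma \ref{lem:kernel}(i) and \cite[Proposition 1.8.9]{PAG}. For $b\ge1$, the integer $\deg\Lambda\ge\frac43b+1$ is at least $b+2$, and the vanishing follows.

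Assume that $S\ne\PP^2$. We suppress $\delta^*$ from the notation. Let $\mathcal C$ be the set of rational classes $\Theta$ on $Y$ such that $\Theta$ and $\Theta+H-f$ are both ample. It is open and stable under adding nef classes. We prove by induction on $b$ that, for every $\QQ$-divisor $y$ on $Y$,
\begin{equation}\label{eq:induction}
y-bH\in\mathcal C\quad\Longrightarrow\quad H^1\bigl(Y,M^{\otimes b}(K_Y+\ceil y)\bigr)=0.
\end{equation}
The case $b=0$ is the Miyaoka--Sakai theorem. Let $b\ge1$, and put
\[
\Theta=y-bH,\qquad\sG=M^{\otimes(b-1)}(K_Y+\ceil y).
\]
We treat the pieces of $M\otimes\sG$ given by Lemma \ref{lem:kernel}(ii).

\step{Pieces $\sG(-Z)$ with $H-Z$ nef.} Here $y-Z-(b-1)H=\Theta+H-Z$ lies in $\mathcal C$, so induction applies.

\step{Pieces $\sG(-f)$.} Choose a rational $\varepsilon>0$ with $(1-\varepsilon)\Theta\in\mathcal C$. The class $H-f+\varepsilon\Theta$ is big, so it is represented by an effective $\QQ$-divisor $\Delta$. Put $y_1=y-f$ and $y_0=y_1-\Delta$. Then
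\[
y_0-(b-1)H\equiv(1-\varepsilon)\Theta,\qquad y_1-(b-1)H\equiv\Theta+H-f.
\]
Induction gives $H^1(M^{\otimes(b-1)}(K_Y+\ceil{y_0}))=0$. Both displayed classes are ample, so Lemma \ref{lem:kernel}(iii) allows us to apply Lemma \ref{lem:add} to $M^{\otimes(b-1)}$. Hence $H^1(\sG(-f))=0$.

\step{The piece $(M/M')\otimes\sG$.} This is a quotient of $(M\otimes\sG)|_\Phi$, where $\Phi$ is a sum of fibers of $\phi\delta$. Since $\Phi$ has degree zero on its components, Lemma \ref{lem:add} applies to $M^{\otimes b}$ and $y-\Phi\le y$. Thus $(M\otimes\sG)|_\Phi$ has no $H^1$, and neither has any quotient of it. This proves \eqref{eq:induction}.

The class $\Lambda-bH$ is ample on $S$. So is $\Lambda-bH+H-f$, because $4H-F-f$ is ample. Indeed, $H-F$ and $2H-f$ are nef if $\rho(S)\ge3$, and $2H-F$ and $H-f$ are nef on $\FF_e$. Choose an effective $\delta$-exceptional divisor $E$ with $-E$ relatively ample. For small $\varepsilon>0$, \eqref{eq:induction} applies to $y=\delta^*\Lambda-\varepsilon E$, whose round-up is $\delta^*\Lambda$. The Leray spectral sequence finishes the proof.
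\end{proof}

\section{The branch curve and the relative syzygy bundles}\label{sec:branch}

\subsection{The filtration by pole order}
Fix $k\ge1$, and put $n=k+1$ and $\sT=\sV^{\otimes n}$. Then $\sW_k\subset\wed k\sV\otimes\sV\subset\sT$ are subbundles. Regard sections of $\omega_{X/S}$ as functions on $X$ with poles bounded by the ramification divisor. Away from the branch curve, $\sV$ is then the flat unitary bundle of functions on the fibers of $\pi$. In its standard local basis $v_1,\dots,v_r$, the bundle $\sW_k$ is the flat subbundle
\begin{equation}\label{eq:flat}
\bigoplus_i\wed k\langle v_j:j\ne i\rangle\otimes v_i.
\end{equation}

Near a smooth point of the branch curve, with equation $u=0$, the cover is a disjoint union of maps $(y,z)\mapsto(u,z)=(y^e,z)$. The functions $y^{-j}$, $0\le j<e$, on these pieces form an orthogonal frame of $\sV$. Each is $u^{-j/e}$ times a multivalued flat section. The \emph{pole order} of a meromorphic section $w$ of $\sT$ along a branch is the least $t$ with $|w|=O(|u|^{-t})$ at its general point. The induced orthogonal frame of $\sT$ has pole orders in $[0,n)$.

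Let $\sU$ be $\sT$ or $\sW_k$. Let $\sU^{\le t}$ and $\sU^{<t}$ be the subsheaves of $\sU$ defined by bounding the pole order along every branch, and put $\gr^t\sU=\sU^{\le t}/\sU^{<t}$. At a smooth point of the branch curve, $\gr^t\sU$ is freely generated by sections of $\sU$ of the form $u^{-t}v$, with $v$ flat. We call its sections \emph{leading terms}.

\begin{lemma}\label{lem:low}
\begin{enumerate}
\item The sheaf $\sU^{<1}$ contains every meromorphic section of $\sU$ that is regular off the branch curve and has pole order less than one. It is a direct summand of a sum of copies of $\bar\delta_*\omega_{\bar Y/S}$.
\item Along a simple component, every section of $\sW_k$ has pole order less than one.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A section of pole order less than one has holomorphic coefficients in the frame above. Hartogs' theorem gives the first assertion. The sections of $\omega_{\bar Y/S}$ are exactly the functions on $\bar Y$ of pole order less than one. So $\sU^{<1}$ is the invariant part of $\bar\delta_*\omega_{\bar Y/S}\otimes W$, where $W$ is the monodromy representation of $\sU$.

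(ii) The only member of the frame of $\sV$ with a pole is $u^{-1/2}(v_1-v_2)$. So sections of $\wed k\sV\otimes\sV$ have pole order at most one. The coefficient of $u^{-1}$ has the form $\theta\otimes(v_1-v_2)$, with $(v_1-v_2)\wedge\theta=0$. For a section of $\sW_k$, \eqref{eq:flat} shows that $\theta$ does not involve $v_1$. Hence $\theta=0$.
\end{proof}

\subsection{Extension of leading terms}
Let $B$ be a component of the branch curve, with normalization $\nu_B\colon\widetilde B\to S$ of genus $g$. Let $\sL_B$ be the quotient of $\nu_B^*T_S$ by the saturation of $T_{\widetilde B}$. Since $T_S\simeq\Omega_S(F)$, Lemma \ref{lem:cotangent} gives
\begin{equation}\label{eq:normal}
\deg\sL_B\ge(F-2H)\cdot B.
\end{equation}

The next lemma shows that singular points of the branch curve cause no loss of positivity. Step 3 of its proof is an extension from a jump of a multiplier ideal, in the manner of Demailly \cite{Demailly}.

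\begin{lemma}\label{lem:leading}
Let $t\ge1$. Suppose that $\sU=\sT$, or that $\sU=\sW_k$ and $\pi$ satisfies condition \textup{(a)}. Then $\gr^t\sU$ has a subsheaf $\bigoplus_B\nu_{B*}\sG_B$ of finite colength, where each $\sG_B$ is zero or a vector bundle on $\widetilde B$ with
\begin{equation}\label{eq:leading}
\mu^-(\sG_B)\ge2g-2+F\cdot B+(t-1)\deg\sL_B.
\end{equation}
\end{lemma}

\begin{proof}
We work in the analytic topology.

\step{Step 1: the bundles $\sG_B$.} Fix a Hermitian metric on $S$; it induces one on $\sL_B$. At smooth points of the branch curve, give a leading term the norm
\[
\|w\|=\lim|w|\operatorname{dist}(\,\cdot\,,B)^t.
\]
Let $\sG_B$ be the sheaf on $\widetilde B$ of leading terms that are defined away from the singular points and are locally square integrable for the area measure of $B$.

Let $s\in B$. Choose coordinates $(x,z)$ on a small ball $\Omega$ around $s$, with $\partial_x$ tangent to no branch of the branch curve. Each punctured branch is a multivalued graph $x=\gamma(z)$ with $\gamma'$ bounded. Fix a branch of $B$, with parameter $\zeta$ on $\widetilde B$, and put $u=x-\gamma(z)$. Then $\partial_x$ is a frame of $\sL_B$, and the distance to the branch is asymptotic to $|u|\,\|\partial_x\|$.

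The leading terms $u^{-t}v$ with $v$ flat form a unitary local system on the punctured branch. Diagonalizing its monodromy, we see that $\sG_B$ has an orthogonal holomorphic frame with norms
\[
|\zeta|^{-\beta}\,\|\partial_x\|^t\,|dz/d\zeta|^{-1},\qquad0\le\beta<1.
\]
The curvature current of this metric is at least $t\,c_1(\sL_B)$ plus the ramification divisor of $\nu_B$. Curvature increases in quotients, so $\mu^-(\sG_B)\ge t\deg\sL_B+\varrho$, where $\varrho$ is the degree of that divisor. Since $\deg\sL_B=F\cdot B+2g-2-\varrho$, this is \eqref{eq:leading}.

The sheaves $\bigoplus\nu_{B*}\sG_B$ and $\gr^t\sU$ agree away from finitely many points. It remains to prove the following. Given a square integrable leading term $w$ on one punctured branch at $s$, there is a section of $\sU^{\le t}$ near $s$ with leading term $w$ on that branch and zero on the others.

\step{Step 2: $\sU=\sT$ and $t=1$.} Write $w=u^{-1}v$, and let $T\subset\bar Y$ be the reduced preimage of the branch. Then $v\,dz$ is an equivariant vector-valued one-form on the punctured curve $T$. It is square integrable, hence holomorphic on the normalization, hence a section of the dualizing sheaf $\omega_T$.

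Since $\bar Y$ is Cohen--Macaulay, the residue map $\omega_{\bar Y}(T)\to\omega_T$ is surjective. Lift $v\,dz$, average over the Galois group, and divide by $dx\wedge dz$. Up to a nonzero constant, the result has leading term $w$, and it has pole order less than one on the other branches. At smooth points of the branch curve it differs from a section of $\sT$ by a section of pole order less than one. So it lies in $\sT$, by Lemma \ref{lem:low}(i).

\step{Step 3: $\sU=\sT$ and $1<t<n$.} On the Stein manifold $Z=\pi^{-1}(\Omega)^n$, consider the ideal
\[
\mathfrak a=(x_i-x_1,\ z_i-z_1)_{2\le i\le n}.
\]
It defines the $n$-fold fiber product $Z_0$ over $\Omega$. A holomorphic top form on $Z$, divided by $\bigwedge dx_i\wedge dz_i$ and restricted to $Z_0$, gives a section of $\sT$.

Let $T\subset Z_0$ be an irreducible curve lying over a branch. Away from $s$, we have coordinates $y_i=(x_i-\gamma(z_i))^{1/e_i}$ and $z_i$ near $T$, in which
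\[
\mathfrak a=(y_i^{e_i}-y_1^{e_1},\ z_i-z_1)_{2\le i\le n}.
\]
Give $y_i$ and $dy_i$ weight $1/e_i$, give $z_i-z_1$ and its differential weight one for $i\ge2$, and give $z_1$ and $dz_1$ weight zero. This defines a divisorial valuation centered on $T$, for which $\mathfrak a$ has weight one. Put $\lambda=2n-1-t$. Then $0<\lambda<2n-2$. A monomial form $y^{\mathbf b}\bigwedge dy_i\wedge dz_i$ has weight $n-1+\sum(b_i+1)/e_i$, and gives a section of pole order $n-\sum(b_i+1)/e_i$. So weight $\lambda$ corresponds to pole order $t$. Forms of larger weight give smaller pole order along $T$.

The part of $w$ along $T$ is represented by a unique form
\[
\eta_T=\sum_{\mathbf b}h_{\mathbf b}(z_1)\,y^{\mathbf b}\bigwedge dy_i\wedge dz_i
\]
of weight $\lambda$, with $b_i<e_i$ for $i\ge2$. By uniqueness, $\eta_T$ is defined near the whole punctured curve $T$. By orthogonality, $\sum_{\mathbf b}\int_T|h_{\mathbf b}|^2|dz_1|^2<\infty$. We may treat each $T$ separately and assume that $\eta_T\ne0$.

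Let $\nu\colon\widetilde Z\to Z$ be a log resolution of $\mathfrak a$ on which all these valuations are prime divisors. Write $\mathfrak a\cO_{\widetilde Z}=\cO(-D)$, and let $E$ be the divisor belonging to $T$. The form $\eta_T$ vanishes along $E$ to order exactly $\lambda\operatorname{ord}_ED-1$. Thus it defines, on a dense open subset of $E$, a section $\bar\eta$ of the last term of
\[
0\to\omega_{\widetilde Z}(-\floor{\lambda D})\to\omega_{\widetilde Z}(E-\floor{\lambda D})\to\omega_E(-\floor{\lambda D})\to0.
\]

We check that $\bar\eta$ is holomorphic on all of $E$. The density $|\eta_T|^2|\mathfrak a|^{-2\lambda}$ has a logarithmic pole along $E$. Its residue is a measure on $E$ that locally dominates a constant multiple of the squared modulus of the coefficient of $\bar\eta$. The mass of this measure does not depend on the birational model, so we may compute it in the weighted coordinates. The initial form of $x_i-x_1$ is $y_i^{e_i}-y_1^{e_1}+\gamma'(z_1)(z_i-z_1)$, and $\gamma'$ is bounded. The mass is therefore at most a constant times
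\[
\Bigl(\sum_{\mathbf b}\int_T|h_{\mathbf b}|^2|dz_1|^2\Bigr)\int_\Xi\Bigl(\sum_{i\ge2}|y_i^{e_i}-y_1^{e_1}|^2+|z_i-z_1|^2\Bigr)^{-\lambda},
\]
where $\Xi$ is a compact weighted shell in the $2n-1$ variables $y_i$ and $z_i-z_1$. On $\Xi$, the $2n-2$ displayed functions have independent differentials at their common zeros. Since $\lambda<2n-2$, the integral is finite. Hence $\bar\eta$ is square integrable and extends holomorphically.

Local vanishing \cite[Theorem 9.4.1]{PAG} gives $R^1\nu_*\omega_{\widetilde Z}(-\floor{\lambda D})=0$. As $Z$ is Stein, $\bar\eta$ lifts to a section $\eta$ of the middle term, which is a holomorphic form on $Z$. The form $\eta-\eta_T$ has weight greater than $\lambda$ along $T$, and $\eta$ has weight greater than $\lambda$ along every other such curve. Summing over $T$ gives the required section of $\sT$.

\step{Step 4: $\sU=\sW_k$.} By Lemma \ref{lem:low}(ii), we may assume that $s$ lies on a nonsimple component. Each germ of $\pi$ over $s$ is then a quotient by a finite group. In linearizing coordinates, its Jacobian $J$ transforms by a character of that group.

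The function $1/J$ generates $\omega_{X/S}$ on the germ. Extended by zero to the other germs, it is a section of $\sV$ over $\Omega$. It therefore splits $\pi^*\sV\to\omega_{X/S}$ on the germ. This splitting is flat away from the branch curve, because the ratios of the values of $J$ on a fiber are constant.

Taking exterior powers and pushing forward, we obtain a flat projection $\sT\to\sW_k$ over $\Omega$. A flat map has constant norm, so it does not raise pole orders. This one fixes the leading terms of $\sW_k$. Applying it to the section from Step 2 or Step 3 finishes the proof.
\end{proof}

\section{Completion of the proof and sharpness}\label{sec:completion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We verify \eqref{eq:target}. Let $k\ge1$ and $a+k\le p+1=2m-2$. Put $\Lambda=A+kG$, so that $(k+1)G=K_S+\Lambda$. The class
\[
\Lambda-aH-(3H-F)=(k-1)G+(2m-3-a)H
\]
is nef. Let $\delta\colon Y\to S$ be obtained by resolving $\bar Y$. Then $\delta_*\omega_Y$ has finite colength in $\bar\delta_*\omega_{\bar Y}$. Proposition \ref{prop:tensor} and Lemma \ref{lem:low}(i) give
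\begin{equation}\label{eq:low}
H^1\bigl(S,M^{\otimes a}\otimes\sU^{<1}((k+1)G)\bigr)=0
\end{equation}
for both $\sU=\sW_k$ and $\sU=\sT$.

(i) Under condition (a), take $\sU=\sW_k$. Under condition (b), write $\omega_{X/S}=\pi^*\sL$. The adjunction map $\sL\to\sV$ splits $\pi^*\sV\to\omega_{X/S}$ globally. So $\sW_k$ is a direct summand of $\sT$, and we take $\sU=\sT$.

By \eqref{eq:low} and Lemma \ref{lem:leading}, it suffices to show that $M^{\otimes a}\otimes\sG_B((k+1)G)$ has no $H^1$ on $\widetilde B$, for every $B$ and $1\le t<k+1$. By \eqref{eq:leading} and Lemma \ref{lem:kernel}(iii), its minimal slope exceeds $2g-2$ by at least
\[
(t-1)\deg\sL_B+(\Lambda-aH)\cdot B.
\]
If $\deg\sL_B\ge0$, this is positive because $\Lambda-aH$ is ample. Otherwise, by \eqref{eq:normal}, it is at least
\begin{align*}
\bigl(k(F-2H)+\Lambda-aH\bigr)\cdot B&=\bigl((k+1)m-2k-a\bigr)H\cdot B\\
&\ge\bigl((k-1)(m-1)+1\bigr)H\cdot B>0.
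\end{align*}
Theorem \ref{thm:reduction}, with $p'=p$, gives $\NP_p$.

(ii) The bundle $\sW_k$ is zero for $k\ge r$. The finitely many sheaves $\sW_k/\sW_k^{<1}$ depend only on $\pi$. Filter each by sheaves of finite length and by direct images of line bundles $\sG$ on the curves $\widetilde B$. If $a\le p-c$, then
\[
\mu^-\bigl(M^{\otimes a}\otimes\sG((k+1)G)\bigr)\ge\deg\sG+(2G-aH)\cdot B\ge\deg\sG+c+3-2F\cdot B.
\]
Choose $c\ge0$ so that this exceeds $2g-2$ for all these line bundles. Together with \eqref{eq:low}, this proves \eqref{eq:target} for $p'=p-c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Put $m=A\cdot f$. Then $A$ has degree at least $m$ on every curve, and $A\cdot F=2A\cdot\sigma_0+(e+2)m\ge4m$. Since $X$ is nonruled, the general fiber of a ruling has a smooth connected preimage $C$, of genus $g\ge1$. So we are in the covering setup for the integer $2m-3$, and $L$ satisfies $\NP_{2m-3}$.

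For the converse, let $C$ lie over $f$. We have $L|_C=\omega_C(Z)$, where $Z\in|\pi^*A|_C|$ has degree $2m$. The map $H^0(L)\to H^0(L|_C)$ is surjective by \eqref{eq:KV}. Thus $Z$ imposes exactly $n=2m-1$ conditions on $H^0(L)$. Their wedge product is a section of $\wed nM_L^\vee$, which vanishes precisely at the common zeros of the sections of $L$ through $Z$. So it vanishes on $Z$, and it does not vanish identically on $C$, because $g\ge1$. Therefore the last term of
\[
0\to\wed nM_L^\vee(-\pi^*A)\to\wed nM_L^\vee(C-\pi^*A)\to\wed nM_L^\vee|_C(-Z)\to0
\]
has a nonzero section. The middle term has none, by Lemma \ref{lem:slope}, since $A-f-F$ is nef for $m\ge3$. Hence the first term has nonzero $H^1$. By Serre duality, the Koszul group
\[
K_{2m-2,2}(X,L)=H^1\bigl(X,\wed nM_L\otimes L\bigr)
\]
is nonzero, so $\NP_{2m-2}$ fails.
\end{proof}

\end{document}
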